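\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{problem}[thm]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hJ}{\widehat{J}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}

\title{Quasi-isometric rigidity of cactus groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cactus group $J_n$ is known to have a median Cayley graph. We determine when this geometry is intrinsic. All the quasi-isometries of the graph coarsely preserve medians if and only if $n\neq5$, and $J_n$ is quasi-isometrically rigid if and only if $n\neq5$. For $n\geq6$ we describe the quasi-isometries explicitly. We deduce that $J_n$ has no outer automorphism and that the outer automorphism group of its pure subgroup is $S_{n+1}$.
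\end{abstract}

\tableofcontents

\section{Introduction}

Fix an integer $n\geq2$. The \emph{cactus group} $J_n$ has one generator $s_{p,q}$ of order two for each interval $[p,q]\subset[1,n]$ with $p<q$. Its other defining relations are:
\begin{itemize}
\item $s_{p,q}s_{k,l}=s_{k,l}s_{p,q}$ when $[p,q]$ and $[k,l]$ are disjoint;
\item $s_{p,q}s_{k,l}=s_{p+q-l,p+q-k}s_{p,q}$ when $[k,l]\subset[p,q]$.
\end{itemize}
Letting $s_{p,q}$ reverse $[p,q]$ gives a morphism $\Sigma:J_n\to S_n$, whose kernel is the \emph{pure cactus group} $PJ_n$.

Genevois \cite{Gen} founded the geometric study of these groups on the theorem that the Cayley graph $\mathscr C_n$ of this presentation is median; see also \cite{DJS,Sco}. He deduced that $J_n$ is virtually cocompact special and, for $n\geq4$, acylindrically hyperbolic. The median structure comes from a particular generating set. In this article we decide, for every $n$, whether it is already determined by the large-scale geometry of the group, and whether this geometry determines the group in turn.

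\paragraph{Median geometry.} Write $\mu(x,y,z)$ for the median point of three vertices. A map $f$ \emph{coarsely preserves medians} if the distance between $f(\mu(x,y,z))$ and $\mu(f(x),f(y),f(z))$ is bounded. Quasi-isometries of median graphs need not do so, as the rotation of $\Z^2$ through $45^\circ$ shows. Our first result strengthens \cite[Theorem~1.1]{Gen}.

\begin{thm}\label{thm:Median}
Let $n\geq2$. All the quasi-isometries of the median graph $\mathscr C_n$ coarsely preserve medians if and only if $n\neq5$.
\end{thm}

Related uniqueness questions for right-angled Coxeter groups are studied in \cite{FLS}.

\paragraph{Quasi-isometric rigidity.} A group $J$ is \emph{quasi-isometrically rigid} if every finitely generated group quasi-isometric to $J$ has a quotient, by a finite normal subgroup, that is commensurable with $J$.

\begin{thm}\label{thm:Rigid}
Let $n\geq2$. The cactus group $J_n$ is quasi-isometrically rigid if and only if $n\neq5$.
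\end{thm}

The cases $n\leq4$ are classical, since $J_n$ is then finite, two-ended, or virtually a surface group. Beyond these, it was known that cactus groups are pairwise non-quasi-isometric \cite[Corollary~7.4]{Gen} and, by recent work of Kim and Kim \cite{KK}, that for $n\geq4$ they are not quasi-isometric to right-angled Artin groups. The group $PJ_5$ is the fundamental group of a $3$-manifold with arithmetic hyperbolic pieces. Groups quasi-isometric to it are $3$-manifold groups up to finite kernel and finite index \cite{KL}, but this is the case left aside by the classification in \cite{BN}.

Theorem~\ref{thm:Rigid} extends the median and special structures found in \cite{Gen} to the whole quasi-isometry class.

\begin{cor}
Let $G$ be a finitely generated group quasi-isometric to $J_n$, where $n\neq5$. Modulo a finite normal subgroup, $G$ has a finite-index subgroup that embeds with finite index in $PJ_n$, and so acts freely, cocompactly and conspicially on $\mathscr C_n$.
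\end{cor}

\paragraph{Shears.} For $n\geq6$, both theorems come from a description of all the quasi-isometries. The graph $\mathscr C_n$ is the product of an edge with a median graph $X_n$. The \emph{big cactus group} $\hJ_n$, an extension of $S_{n+1}$ by $PJ_n$ that contains $J_n$, acts on $X_n$. Some hyperplanes of $X_n$, which we call \emph{triple hyperplanes}, split as the product of a line with $X_{n-2}$. A \emph{shear} cuts $X_n$ along these hyperplanes, slides the two sides of each cut along the line, and then applies an element of $\hJ_n$. It is \emph{bounded} if the amounts of sliding are bounded. See Definition~\ref{def:Shear}.

\begin{thm}\label{thm:Shear}
Let $n\geq6$. Every bounded shear is a quasi-isometry of $X_n$, and every quasi-isometry of $X_n$ lies at finite distance from a unique bounded shear. This distance and the amounts of sliding are bounded in terms of $n$ and the quasi-isometry constants.
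\end{thm}

\paragraph{Automorphisms.} As an application, we solve \cite[Problem~8.4]{Gen} for $n\geq6$. The abstract commensurator is described in Proposition~\ref{prop:Comm}.

\begin{cor}\label{cor:Aut}
Let $n\geq6$. Then $\operatorname{Aut}(PJ_n)\cong\hJ_n$ and $\operatorname{Out}(PJ_n)\cong S_{n+1}$, and every automorphism of $J_n$ is inner.
\end{cor}

\paragraph{Methods.} We turn a quasi-isometry into an automorphism of a graph, and then prove that the graph is rigid. This plan is modelled on the rigidity of mapping class groups \cite{BKMM,BHS} and of the Weil--Petersson metric \cite{Bow}. Our main external tool is the quasiflats theorem of Behrstock, Hagen and Sisto \cite{BHS}. Shears along tori appear for $3$-manifolds in \cite{BN}, from which we also borrow the piece-by-piece construction of Section~\ref{sec:Five}. The passage to commensurability is in the spirit of Huang's work on right-angled Artin groups \cite{Hua}.

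\section{Median geometry}

We first describe the median graph in terms of labelled polygons, and then study its product subgraphs.

\subsection{Reminders on median graphs}

We use the vocabulary of \cite[Section~2.1]{Gen}. A hyperplane $H$ is \emph{adjacent} to the vertices of its carrier $N(H)$, and it \emph{crosses} a subgraph if it contains one of its edges. Two convex subgraphs are \emph{parallel} if they are crossed by the same hyperplanes. The $d$-neighbourhood of $A$ is denoted by $A^{+d}$. The following facts are standard.
\begin{itemize}
\item[(M1)] Two paths with the same endpoints are related by flipping squares and by adding or removing backtracks. No backtrack has to be added if the second path is a geodesic.
\item[(M2)] The projection $\proj_C$ onto a convex subgraph preserves medians. The hyperplanes separating $\proj_C(x)$ from $\proj_C(y)$ are those that cross $C$ and separate $x$ from $y$.
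\item[(M3)] If $C,C'$ are convex, then $\proj_C(C')$ is convex and consists of the vertices of $C$ closest to $C'$. It is crossed exactly by the hyperplanes crossing both $C$ and $C'$, and these are transverse to the hyperplanes separating $C$ from $C'$. Moreover, $C^{+d}\cap C'^{+d}\subset\proj_C(C')^{+2d}$.
\item[(M4)] If convex subgraphs $C_1,\dots,C_k$ share a vertex, then $\bigcap_i C_i^{+d}\subset(\bigcap_i C_i)^{+kd}$.
\item[(M5)] A partition of the hyperplanes into mutually transverse classes gives a product decomposition. Collapsing all the edges of a family of hyperplanes gives a median graph.
\end{itemize}

\subsection{Polygons}

Let $X_n$ be obtained from $\mathscr C_n$ by collapsing the edges $(g,gs_{1,n})$. Then $\mathscr C_n=X_n\times[0,1]$ \cite[Section~7]{Gen}, so it suffices to prove our theorems for $X=X_n$. The model below goes back to \cite{Dev,DJS}.

Set $\Omega=\{0,1,\dots,n\}$. A \emph{split} is a partition of $\Omega$ into two \emph{parts} of size at least two; we often name it by one of its parts. Two splits are \emph{compatible} if a part of one is contained in a part of the other. To the vertex $x$ represented by $g\in J_n$, attach the polygon $\Pi(x)$ whose sides are labelled cyclically by $0,\Sigma(g)(1),\dots,\Sigma(g)(n)$, up to rotation and reflection. The diagonals of $\Pi(x)$ are the splits whose parts are arcs. Label the edge $(g,gs_{p,q})$ by the split $\Sigma(g)([p,q])$. Then \cite[Lemmas~4.3 and~4.4]{Gen} read as follows.
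\begin{itemize}
\item[(P1)] The labels of the edges at $x$ are the diagonals of $\Pi(x)$, each occurring once. Traversing an edge reverses one of the two arcs of its label. All the edges of a hyperplane have the same label.
\item[(P2)] Two distinct hyperplanes adjacent to a common vertex are transverse if and only if their labels are compatible.
\end{itemize}

\begin{lemma}\label{lem:Aut}
If $\sigma\in\operatorname{Sym}(\Omega)$ takes $\Pi(x)$ to $\Pi(y)$, then there is a unique automorphism of $X$ that sends $x$ to $y$ and acts on labels by $\sigma$.
\end{lemma}

\begin{proof}
Send the endpoint of the path from $x$ labelled by $A_1,\dots,A_k$ to the endpoint of the path from $y$ labelled by $\sigma A_1,\dots,\sigma A_k$. This is well defined by (M1), (P1) and (P2), and $\sigma^{-1}$ provides the inverse.
\end{proof}

For $n\geq5$, let $\hJ_n$ be the group of these automorphisms; the name \emph{big cactus group} is taken from \cite{Hen}. We have a surjection $\Sigma:\hJ_n\to S_{n+1}$, and the stabiliser of $x$ is the dihedral symmetry group of $\Pi(x)$. In particular, an element fixing a vertex and three elements of $\Omega$ is trivial. The group $J_n$ acts faithfully and vertex-transitively, and it contains the stabiliser $\{1,s_{1,n}\}$ of the base vertex in $\Sigma^{-1}(S_n)$. Hence $J_n=\Sigma^{-1}(S_n)$ and $PJ_n=\ker\Sigma$.

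A hyperplane is a \emph{pair}, or \emph{triple}, \emph{hyperplane} if its label has a part of size two, or three. A \emph{chamber} is a component of the graph obtained by deleting the edges of all the triple hyperplanes.

\subsection{Domains}

The \emph{residue} at $x$ of a set of splits is the subgraph spanned by the paths from $x$ with labels in this set. It is convex by (M1). A set $\cS$ of splits is \emph{connected} if it has at least two elements and its incompatibility graph is connected. Its \emph{atoms} are the classes of the common refinement of its elements; there are at least four of them.

\begin{lemma}\label{lem:Atoms}
Let $\cS$ be a connected set of splits.
\begin{itemize}
\item[(i)] A split compatible with all the elements of $\cS$ has a part contained in an atom.
\item[(ii)] If $\cS$ is the set of labels of a connected subgraph $C$, then its atoms are arcs of $\Pi(x)$ for every $x\in C$.
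\end{itemize}
\end{lemma}

\begin{proof}
Let $\{A,B\}$ be as in (i). Each element of $\cS$ has a part in $A$ or a part in $B$, and elements of different kinds are compatible. By connectedness we may assume that they all have a part in $A$. Then $B$ lies in an atom.

For (ii), let $b,b'$ lie in the same atom, and let $U,U'$ be the two open arcs of $\Pi(x)$ between them. Traversing an edge of $C$ reverses an arc inside $U$ or inside $U'$. So the pair of sets $U,U'$ is the same at all the vertices of $C$, and each element of $\cS$ has a part in $U$ or in $U'$. As before, we may assume that it is always $U$. Then $U'$ lies in the atom of $b$ and $b'$. It follows that this atom is an arc.
\end{proof}

Let $V$ be a subpolygon of $\Pi(x)$, spanned by $k\geq3$ corners. Its sides cut $\Omega$ into $k$ arcs, the \emph{blocks} of $V$. Let $\cS(V)$ be the set of splits both of whose parts are unions of at least two blocks. For $k\geq4$ it is connected, and its atoms are the blocks. The \emph{domain} $D(x,V)$ is the residue of $\cS(V)$ at $x$. It satisfies (P1) and (P2) with blocks in place of elements of $\Omega$, so the proof of Lemma~\ref{lem:Aut} identifies it with $X_{k-1}$. For $k=3$ it is a point. For $k=4$ it is a bi-infinite path, and the word \emph{line} will always mean such a domain. For $k=5$ it is the tiling of $\mathbb H^2$ by squares, five at each vertex.

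The cube-completion of a product of domains is a uniformly contractible manifold of dimension $\sum(k_j-3)$, where the $k_j$ are the numbers of sides. This number is also its asymptotic dimension \cite[Proposition~7.1 and Remark~7.6]{Gen}. From now on, the \emph{dimension} of a subgraph means its asymptotic dimension, which cannot decrease under quasi-isometric embeddings.

Let $\Delta$ be a set of pairwise compatible diagonals of $\Pi(x)$, and let $R(x,\Delta)$ be the intersection of the carriers of the corresponding hyperplanes. It is the residue of the splits compatible with $\Delta$. So it is the product of a cube with the domains of the cells into which $\Delta$ cuts $\Pi(x)$, and it has dimension $n-2-|\Delta|$.

\begin{lemma}\label{lem:Structure}
Let $C$ be a convex subgraph and $x\in C$. Then $C=Q\times C_1\times\dots\times C_k$, where $Q$ is a cube and $C_j\subset D(x,V_j)$ for subpolygons $V_j$ with disjoint interiors. The labels of $C_j$ form a connected set whose atoms are the blocks of $V_j$.
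\end{lemma}

\begin{proof}
Partition the labels of $C$ into the components of their incompatibility graph. Two consecutive edges from different classes span a square. By flipping squares, two hyperplanes from different classes can be crossed in either order, so they are transverse. Thus $C$ has one factor for each class. A class with one element gives an edge. By Lemma~\ref{lem:Atoms}(ii), the atoms of any other class are the blocks of a subpolygon $V_j$, and the factor lies in $D(x,V_j)$. If $i\neq j$, each label of $C_i$ has a part in a block of $V_j$, and this block is always the same by connectedness. Hence $V_i$ lies beyond a side of $V_j$.
\end{proof}

We call $C$ \emph{standard} if $C_j=D(x,V_j)$ for every $j$. For instance, $R(x,\Delta)$ is standard.

\begin{lemma}\label{lem:Standard}
If $A,A'$ are standard, then so is $C=\proj_A(A')$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:Structure} to $C$. The labels of $C_j$ form a connected set, so they belong to a single domain factor of $A$. The blocks of $V_j$ are then unions of blocks of this factor, whence $D(x,V_j)\subset A$. By (M3) and Lemma~\ref{lem:Atoms}(i), the label of a hyperplane separating $A$ from $A'$ has a part in a block of $V_j$. So $D(x,V_j)$ can be pushed, along a shortest path from $x$ to $A'$, to a parallel domain with the same labels. That domain lies in $A'$ by the first argument. Therefore $D(x,V_j)\subset C$.
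\end{proof}

\begin{lemma}\label{lem:Parallel}
Let $V\subset\Pi(x)$ have at least four sides, and let $\delta$ be a side of $V$ that is a diagonal of $\Pi(x)$. Every convex subgraph $C$ parallel to $D(x,V)$ lies in $R(x,\{\delta\})$.
\end{lemma}

\begin{proof}
A hyperplane separating $x$ from a vertex of $C$ either crosses $D(x,V)$ or separates it from $C$. In the second case, its label has a part in a block of $V$, by (M3) and Lemma~\ref{lem:Atoms}(i). In both cases its label is compatible with $\delta$.
\end{proof}

\textbf{From now until the end of Section~\ref{sec:Rigidity}, we assume that $n\geq6$.} We identify the label of a triple hyperplane with its part of size three. Two distinct triples are compatible exactly when they are disjoint.

\begin{lemma}\label{lem:Two}
Let $H,K$ be distinct triple hyperplanes, and let $T$ be the label of $H$. Set $C=\proj_{N(H)}(N(K))$.
\begin{itemize}
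\item[(i)] If $H,K$ are transverse, $C$ has dimension $n-4$. Otherwise it has dimension at most $n-5$.
\item[(ii)] If $H,K$ are not transverse, there is a partition $\Omega\setminus T=B\sqcup B'$ into non-empty sets such that each triple hyperplane transverse to both $H$ and $K$ has its label in $B$ or in $B'$. Two such hyperplanes, one of each kind, are transverse.
\end{itemize}
\end{lemma}

\begin{proof}
If $H,K$ are transverse, then $C=R(x,\Delta)$ with $|\Delta|=2$. Otherwise fix $x\in C$. Let $K'=K$ if $x\in N(K)$; if not, let $K'$ be the first hyperplane crossed by a shortest path from $x$ to $N(K)$. Then $K'$ is adjacent to $x$ and does not cross $N(H)$, so its label is incompatible with $T$. These two labels are the diagonals of a quadrilateral $V$. Two blocks of $V$ partition $T$; call the others $B,B'$.

The labels of $C$ are compatible with both diagonals, so each of them has a part in a block of $V$. Let $\Delta$ be the set of sides of $V$ that are diagonals of $\Pi(x)$. Then $C\subset R(x,\Delta)$, and $C$ projects to a point in the factor $D(x,V)$. One block in $T$ and one of $B,B'$ are not singletons, so $|\Delta|\geq2$, which gives (i). A triple hyperplane transverse to $H$ and $K$ crosses $C$, so its label lies in $B$ or in $B'$. Two such hyperplanes of different kinds cross different factors of $R(x,\Delta)$, which gives (ii).
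\end{proof}

\section{Quasi-isometries and triple hyperplanes}

Let $\cT$ be the graph whose vertices are the triple hyperplanes, two of them being joined when they are transverse. In this section $f$ is a quasi-isometry of $X$. A bound is \emph{uniform} if it depends only on $n$ and on the constants of $f$. Our aim is the following statement.

\begin{thm}\label{thm:Triples}
There is an automorphism $\alpha$ of $\cT$ such that $f(N(H))$ is at uniformly bounded Hausdorff distance from $N(\alpha H)$ for every $H\in\cT$.
\end{thm}

\subsection{Quasiflats}

A \emph{$k$-orthant} is an isometrically embedded product of $k$ rays. We need two results from the literature.

\begin{thm}[\cite{BHS}]\label{thm:BHS}
Let $X$ be a median graph with a proper, cocompact, virtually special group action, and let $r$ be the largest integer such that $X$ contains an $r$-orthant. The image of any quasi-isometric embedding $\R^r\to X$ is at finite Hausdorff distance from a finite union of $r$-orthants. There is no quasi-isometric embedding $\R^{r+1}\to X$.
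\end{thm}

\begin{thm}[{\cite[Theorems~A and~C]{Kle}}]\label{thm:Kleiner}
If $\R^{r+1}$ does not quasi-isometrically embed in a proper cocompact CAT(0) space, then $H_{r+1}(U,U')=0$ for all open subsets $U'\subset U$ of its asymptotic cones.
\end{thm}

Theorem~\ref{thm:BHS} applies to $X$ by \cite[Theorem~4.2]{Gen}. Set $r=\lfloor(n-1)/2\rfloor$; this is the maximal rank of a free abelian subgroup of $J_n$ \cite{KK}. A \emph{region} is a subgraph
$$R=R(x,\Delta)=Q\times D_1\times\dots\times D_r,$$
where $\Delta$ cuts $\Pi(x)$ into $r$ cells with at least four sides each. If $n$ is odd, all the $D_i$ are lines. If $n$ is even, one cell is a pentagon and the others are quadrilaterals.

A \emph{regular orthant} of $R$ is a product $\{q\}\times\rho_1\times\dots\times\rho_r$ of geodesic rays $\rho_i\subset D_i$, such that the ray in the pentagonal factor, if there is one, lies in no finite neighbourhood of a line. When $n$ is even, an $r$-orthant whose rays are all contained in lines is \emph{singular}. There are countably many singular orthants.

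\begin{lemma}\label{lem:Orthants}
There is no $(r+1)$-orthant in $X$. Every $r$-orthant is at finite Hausdorff distance from a regular or a singular one.
\end{lemma}

\begin{proof}
The convex hull of a $k$-orthant is the product of the hulls of its rays, which are unbounded. So Lemma~\ref{lem:Structure} provides at least one subpolygon for each ray. Each of them contains at least two of the $n-1$ triangles of a common triangulation, whence $k\leq r$. If $k=r$, there is exactly one subpolygon for each ray, and the orthant is at finite Hausdorff distance from a product of rays in their domains. Either the subpolygons tile $\Pi(x)$ and define a region, or $n$ is even and they are all quadrilaterals. The lemma follows.
\end{proof}

The \emph{growth} of a set of vertices is the number of its elements in the ball of radius $t$ about a fixed vertex.

\begin{lemma}\label{lem:Regular}
Let $O,O'$ be regular orthants of distinct regions $R,R'$. For every $d$, the set $I=O\cap O'^{+d}$ has growth $O(t^{r-2})$.
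\end{lemma}

\begin{proof}
Let $D_i$ and $D'_j$ denote the domain factors of $R$ and $R'$. Suppose that the $i$th coordinate of $I$ is unbounded. By (M3), the ray $\rho_i$ returns infinitely often to a finite neighbourhood of the $i$th factor of $\proj_R(R')$. As $D_i$ is hyperbolic, $\rho_i$ stays in such a neighbourhood. By Lemma~\ref{lem:Standard}, that factor is bounded, or is at finite Hausdorff distance from a line, or equals $D_i$. By regularity it equals $D_i$.

Thus all the hyperplanes crossing $D_i$ cross $R'$. Their labels form a connected set, so they cross a single factor $D'_j$. The $j$th coordinate of $O'\cap O^{+d}$ is then unbounded. By symmetry, all the hyperplanes crossing $D'_j$ cross a single factor of $R$, which must be $D_i$. So $D_i$ and $D'_j$ are parallel.

If the growth of $I$ is not $O(t^{r-2})$, this applies to at least $r-1$ indices $i$. Every diagonal defining $R$ is a side of one of the corresponding cells, so $R'\subset R$ by Lemma~\ref{lem:Parallel}. Likewise $R\subset R'$, a contradiction.
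\end{proof}

A \emph{flat} in a region is a product $\{q\}\times\gamma_1\times\dots\times\gamma_r$ of bi-infinite geodesics $\gamma_i\subset D_i$. The next lemma is a variant of a familiar property of top-dimensional quasiflats; compare \cite{LS}.

\begin{lemma}\label{lem:Uniform}
Let $F$ be a flat and $C$ a convex subgraph. If $f(F)$ lies in a finite neighbourhood of $C$, then it lies in a uniform neighbourhood of $C$.
\end{lemma}

\begin{proof}
We work in the cube-completion of $X$ with its CAT(0) metric. If the lemma fails, there are $f_k,F_k,C_k$, with fixed quasi-isometry constants, for which $d_k=\sup_{p\in F_k}d(f_k(p),C_k)$ is finite and tends to infinity. Choose basepoints in $f_k(F_k)$ at distance at least $d_k/2$ from $C_k$, and rescale by $1/d_k$. In the asymptotic cone $X_\omega$ we get a bi-Lipschitz embedding $u:\R^r\to X_\omega$ and a closed convex set $C$ such that $u(\R^r)\subset C^{+1}$ and $u(0)\notin C$.

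Let $B$ be a large ball about $0$. Push $u(\partial B)$ into $C$ along geodesics of length at most one, and fill it in $C$. This gives a singular chain $c$ with boundary $u(\partial B)$, whose compact support $|c|$ misses $u(0)$. Collapsing everything outside the image of a small ball about $0$ gives a map $u(B)\cup|c|\to S^r$ that has degree $\pm1$ on the cycle $u(B)-c$. This map extends to an open neighbourhood $U$, so $H_r(U)\neq0$. But $H_r(U)\cong H_{r+1}(X_\omega,U)=0$ by Theorems~\ref{thm:BHS} and~\ref{thm:Kleiner}.
\end{proof}

\subsection{From regions to hyperplanes}

\begin{prop}\label{prop:Regions}
The image under $f$ of a region $R$ is at uniformly bounded Hausdorff distance from a region.
\end{prop}

\begin{proof}
Call a flat $F$ \emph{generic} if no finite neighbourhood of $f(F)$ contains a singular orthant. By Theorem~\ref{thm:BHS} and Lemma~\ref{lem:Orthants}, $f(F)$ is then at Hausdorff distance at most some $d$ from a finite union of regular orthants.

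\begin{claim}
These orthants all belong to the same region.
\end{claim}

Fix the region of one of them. Let $A\subset F\cong\Z^r$ be the set of points sent within $d$ of an orthant of the union that belongs to this region. If another region occurs, then Lemma~\ref{lem:Regular} shows that $A$ and its complement both have growth at least a positive multiple of $t^r$, and that the boundary of $A$ has growth $O(t^{r-2})$. This contradicts the isoperimetric inequality in the cubes $[-t,t]^r$, and proves the claim.

\medskip
By Lemma~\ref{lem:Uniform}, $f(F)$ lies in a uniform neighbourhood of that region. If $n$ is odd, every flat is generic and $R$ lies within distance $n$ of a flat. So $f(R)$ lies in a uniform neighbourhood of a region $R'$.

If $n$ is even, let $D$ be the pentagonal factor of $R$. Any two distinct points of the circle $\partial D$ are the \emph{endpoints} of a flat in $R$. Finite neighbourhoods of two flats with no common endpoint meet in a set of growth $O(t^{r-1})$, so their images cannot coarsely contain the same singular orthant. As there are countably many singular orthants, there is a countable set $\Xi\subset\partial D$ such that every flat with both endpoints outside $\Xi$ is generic. If two such flats share an endpoint, suitable neighbourhoods of them meet in a set of growth of order $t^r$; by Lemma~\ref{lem:Regular}, they give the same region. Hence all these flats give the same region $R'$. Since $\partial D\setminus\Xi$ is dense, they cover $R$ up to a uniform distance. Again $f(R)$ lies in a uniform neighbourhood of $R'$.

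In both cases, a quasi-inverse of $f$ sends $R'$ into a uniform neighbourhood of a region $R''$. So $R$ lies in a uniform neighbourhood of $R''$, and is uniformly close to $\proj_{R''}(R)$. This standard subgraph has the same dimension as $R''$, so it contains all the domain factors of $R''$ and is at Hausdorff distance at most $n$ from it. Therefore $R''$ is uniformly close to $R$, and $R'$ is uniformly close to $f(R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Triples}]
Let $H$ be a triple hyperplane with label $T$. We first find a triple hyperplane $H'$ such that $f(N(H))$ lies in a uniform neighbourhood of $N(H')$. For $n=6$, the regions are exactly the carriers of the triple hyperplanes, and Proposition~\ref{prop:Regions} applies. So assume that $n\geq7$.

Let $x\in N(H)$. The diagonal $T$ cuts $\Pi(x)$ into a quadrilateral, whose domain is a line $\ell_x$, and a cell $V$ with at least six sides. Each diagonal of $V$ that cuts a quadrilateral off $V$ belongs, together with $T$, to some $\Delta$ defining a region. These diagonals form a connected set whose atoms are the blocks of $V$. By Lemma~\ref{lem:Atoms}(i), the intersection of the regions $R(x,\Delta)$ with $T\in\Delta$ is therefore the product of $\ell_x$ with an edge.

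Suppose that two convex subgraphs $A_1,A_2$ intersect and that each $f(A_i)$ is uniformly close to a standard subgraph $A_i'$. By (M3) and (M4), $f(A_1\cap A_2)$ is uniformly close to $\proj_{A_1'}(A_2')$, which is standard. Applying this a bounded number of times, we find that $f(\ell_x)$ is uniformly close to a standard subgraph. This subgraph has dimension one, so $f(\ell_x)$ is uniformly close to a line $\ell'_x$.

As $x$ ranges over $N(H)$, the lines $\ell'_x$ are at finite Hausdorff distance from one another, so they are parallel. Write one of them as $D(x',V')$, and let $\Delta'$ be the set of sides of $V'$ that are diagonals of $\Pi(x')$. By Lemma~\ref{lem:Parallel}, $f(N(H))$ lies in a uniform neighbourhood of $R(x',\Delta')$. Comparing dimensions gives $n-3\leq n-2-|\Delta'|$. So three blocks of $V'$ are singletons, and $R(x',\Delta')$ is the carrier of a triple hyperplane $H'$.

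By Lemma~\ref{lem:Two}(i), no finite neighbourhood of the carrier of a triple hyperplane contains the carrier of another one. Applying the above to a quasi-inverse of $f$, we see that $\alpha:H\mapsto H'$ is a bijection and that $f(N(H))$ is uniformly close to $N(H')$. By (M3) and Lemma~\ref{lem:Two}(i) again, $\alpha$ and its inverse preserve transversality.
\end{proof}

\section{Shears}

In this section we construct the shears, show that the graph $\cT$ remembers the vertices of $X$, and prove Theorem~\ref{thm:Shear}.

\subsection{The group of shears}

Let $xy$ be an edge of a pair hyperplane labelled by $\{a,b\}$. By Lemma~\ref{lem:Aut}, the transposition $(a\,b)$ gives an automorphism sending $x$ to $y$. It preserves all the labels compatible with $\{a,b\}$, so it exchanges the endpoints of every edge of the hyperplane. This \emph{reflection} preserves each transverse hyperplane together with its halfspaces. Reflections in transverse hyperplanes commute.

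Now let $H$ be a triple hyperplane with label $T$. Then $N(H)=[0,1]\times\ell\times D$, where $D\cong X_{n-2}$ and $\ell$ is \emph{the line of $H$}. The edges of $\ell$ are labelled by the three pairs in $T$, repeated cyclically. Let $W_H$ be the group generated by the reflections in the hyperplanes crossing $\ell$. It acts trivially on $[0,1]$, on $D$ and on $\Omega\setminus T$. So it is an infinite dihedral group acting simply transitively on the vertices of $\ell$. Let $Z_H\cong\Z$ be its subgroup of translations. A generator of $Z_H$ translates $\ell$ by two edges and acts on $\Omega$ as a $3$-cycle. If $H,K\in\cT$ are transverse, then $Z_H$ and $Z_K$ commute, intersect trivially, and preserve the halfspaces of both $H$ and $K$.

\begin{definition}\label{def:Shear}
A \emph{shear} is a map $\phi:x\mapsto g_xx$ on the vertices of $X$, where the elements $g_x\in\hJ_n$ satisfy the following for every edge $xy$:
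\begin{itemize}
\item $g_x^{-1}g_y\in Z_H$ if the edge belongs to a triple hyperplane $H$;
\item $g_x=g_y$ otherwise.
\end{itemize}
\end{definition}

The element $g_x$ is determined by the restriction of $\phi$ to the chamber of $x$. Fix an orientation of each $H\in\cT$ and a generator $z_H$ of $Z_H$. Going around squares shows that $g_x^{-1}g_y$ is the same for all the positively oriented edges $xy$ of $H$. Write it as $z_H^{\tau_\phi(H)}$. We call $\tau_\phi\in\Z^{\cT}$ the \emph{twist} of $\phi$, and we say that $\phi$ is \emph{bounded} if $\tau_\phi$ is bounded. By (M1), every element of $\Z^\cT$ is the twist of a shear. The shears with zero twist are the elements of $\hJ_n$.

For $x\in N(H)$, the hyperplane $\phi H:=g_xH$ does not depend on $x$. Neither do the two signs that record whether $g_x$ respects the chosen orientations and whether it conjugates $z_H$ to $z_{\phi H}$ or to its inverse. Let $\varepsilon_\phi(H)$ be the product of these signs. For $c\in\R^\cT$, set $(\phi^*c)(H)=\varepsilon_\phi(H)\,c(\phi H)$.

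\begin{lemma}\label{lem:Group}
Shears form a group, which permutes the chambers, the triple hyperplanes and their halfspaces. Moreover $\tau_{\psi\phi}=\phi^*\tau_\psi+\tau_\phi$. Bounded shears form a subgroup, and they are quasi-isometries.
\end{lemma}

\begin{proof}
Let $Y$ be the median graph obtained by collapsing the chambers. A shear $\phi$ maps each chamber isomorphically onto a chamber. Since $Z_H$ preserves the chambers that meet $N(H)$, the induced map on $Y$ agrees with $g_x$ on all the edges and squares at the chamber of $x$. It is thus a covering of a simply connected square complex, hence an automorphism. So $\phi$ is bijective and permutes the halfspaces of triple hyperplanes. Its inverse is the shear given by $g_x^{-1}$ at $\phi(x)$.

If $\psi$ is given by $(h_x)$, then $\psi\phi$ is given by $k_x=h_{\phi(x)}g_x$. For a positive edge $xy$ of $H$, the vertices $\phi(y)$ and $g_xy$ lie in the same chamber, so
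$$k_x^{-1}k_y=g_x^{-1}\big(h_{g_xx}^{-1}h_{g_xy}\big)g_x\cdot g_x^{-1}g_y .$$
This is the required formula. Finally $d(\phi(x),\phi(y))=2|\tau_\phi(H)|+1$, so a bounded shear and its inverse are Lipschitz.
\end{proof}

Consequently, $c\cdot\phi=\phi^*c+\tau_\phi$ defines a right action of the group of shears on $\R^\cT$, and
\begin{equation}\label{eq:Conj}
\tau_{\psi\phi\psi^{-1}}=(\psi^{-1})^*(\tau_\psi\cdot\phi-\tau_\psi).
\end{equation}

\subsection{Recognising vertices}

Write $|i-j|$ for the cyclic distance in $\Z/(n+1)$. Each vertex of $X$ is adjacent to exactly $n+1$ triple hyperplanes, and they satisfy the hypothesis of the next statement.

\begin{prop}\label{prop:Vertex}
Let $H_i$, $i\in\Z/(n+1)$, be distinct triple hyperplanes such that $H_i$ and $H_j$ are transverse exactly when $|i-j|\geq3$. Then a unique vertex $x$ is adjacent to all of them. The sides of $\Pi(x)$ can be listed cyclically as $(a_i)$ so that $H_i$ has label $\{a_{i-1},a_i,a_{i+1}\}$.
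\end{prop}

\begin{proof}
Let $T_i$ be the label of $H_i$. We determine the labels first, and then locate $x$ by orienting all the hyperplanes of $X$.

\begin{claim}
We can identify $\Omega$ with $\Z/(n+1)$ so that $T_i=\{i-1,i,i+1\}$.
\end{claim}

For $a\in\Omega$, the indices $i$ with $a\in T_i$ are pairwise at distance at most two. As $n+1\geq7$, they lie among three consecutive indices. There are $3(n+1)$ incidences in total, so each $a$ belongs to exactly three consecutive $T_i$. Let $m_i$ be the number of elements that belong to $T_{i-1}$, $T_i$ and $T_{i+1}$. Then $m_{i-1}+m_i+m_{i+1}=3$.

Apply Lemma~\ref{lem:Two}(ii) to $H_0$ and $H_1$. The hyperplanes $H_4,\dots,H_{n-2}$ are transverse to both, and consecutive ones are not transverse. So their labels all lie in $B$ or all lie in $B'$, and they cover at most $n-3$ elements. On the other hand, they cover exactly $n+1-(m_{-1}+m_0+m_1+m_2)=n-2-m_2$ elements. Hence $m_2\geq1$. By symmetry every $m_i$ equals $1$, which proves the claim.

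\medskip
Let $\Theta$ be the graph on $\Z/(n+1)$ in which $i,j$ are joined when $|i-j|\geq3$. For a split $S$, let $I(S)$ be the set of indices $i$ such that $T_i$ is incompatible with $S$. The $T_i$ form a connected set whose atoms are singletons, so $I(S)$ is non-empty by Lemma~\ref{lem:Atoms}(i).

\begin{claim}\label{claim:Connected}
If $S,S'$ are equal or incompatible, then $I=I(S)\cup I(S')$ spans a connected subgraph of $\Theta$.
\end{claim}

The triples $T_j$ with $j$ adjacent to $i$ form a connected set, and $T_i$ is one of its atoms. So a split compatible with all of them is compatible with $T_i$. In other words, $I$ has no isolated vertex.

Suppose that $I$ is disconnected. Then it contains two edges $\{i,i'\}$ and $\{j,j'\}$ in distinct components. Up to symmetry, $j=0$, $i'=2$ and $i\in\{-1,-2\}$. Since $j'$ is within distance two of $i'$ and of $i$, but not of $0$, it belongs to both $\{3,4\}$ and $\{-3,-4\}$. So $n+1\leq8$.

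If $n+1=8$, the two edges are $\{0,4\}$ and $\{2,6\}$. Each odd index has a neighbour in both, so it is not in $I$. Thus $S$ is compatible with $T_1,T_3,T_5,T_7$. This is impossible, because these form a connected set whose atoms are singletons.

If $n+1=7$, then $\Theta$ is the cycle $0,3,6,2,5,1,4$, and some component of $I$ has exactly two vertices. We may assume that it is $\{0,3\}$, so that $4,6\notin I$. By Lemma~\ref{lem:Atoms}(i) applied to $\{T_4,T_6\}$, both $S$ and $S'$ are among $\{1,2\}$, $\{3,4\}$, $\{6,0\}$. These splits are pairwise compatible, so $S=S'$. But then $I$ has only two elements, a contradiction. The claim is proved.

\medskip
Let $K$ be any hyperplane, with label $S$. It does not cross $N(H_i)$ for $i\in I(S)$. By Claim~\ref{claim:Connected}, all these carriers lie in the same halfspace of $K$, which we denote by $K^+$. If two hyperplanes $K,K'$ are adjacent to a common vertex, then $K^+\cap K'^+\neq\emptyset$. This is clear if they are equal or transverse. Otherwise their labels are incompatible, and Claim~\ref{claim:Connected} gives equal or adjacent indices $i,j$ with $N(H_i)\subset K^+$ and $N(H_j)\subset K'^+$; these two carriers intersect.

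For a vertex $x$, there are finitely many $K$ with $x\notin K^+$, since each of them separates $x$ from some $N(H_i)$. Choose $x$ to minimise their number. Then $x\in K^+$ whenever $K$ is adjacent to $x$. Suppose that $x\notin K^+$ for some $K$, chosen with $N(K)$ as close to $x$ as possible. Let $K'$ be the last hyperplane crossed by a shortest path from $x$ to $N(K)$. Then $x\in K'^+$, while $K'$ separates $x$ from $K^+$. So $K^+\cap K'^+=\emptyset$, although $K,K'$ are adjacent to a common vertex. Therefore $x\in K^+$ for all $K$.

If $x\notin N(H_i)$, let $K$ be the last hyperplane crossed by a shortest path from $x$ to $N(H_i)$. By (P2) its label is incompatible with $T_i$, so $K^+$ contains both $N(H_i)$ and $x$, which is absurd. Hence $x$ is adjacent to every $H_i$. The $T_i$ are then the $n+1$ arcs of length three in $\Pi(x)$, which determines the cyclic order. Finally, no split is compatible with all the $T_i$, so $\bigcap_iN(H_i)=\{x\}$.
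\end{proof}

\subsection{Straightening quasi-isometries}

\begin{proof}[Proof of Theorem~\ref{thm:Shear}]
Let $f$ be a quasi-isometry, and let $\alpha$ be given by Theorem~\ref{thm:Triples}. By Proposition~\ref{prop:Vertex} and Lemma~\ref{lem:Aut}, for each vertex $x$ there is a unique $g_x\in\hJ_n$ that agrees with $\alpha$ on the triple hyperplanes adjacent to $x$. Set $\phi(x)=g_xx$. The map $\phi$ is injective, since a vertex is determined by the triple hyperplanes adjacent to it. By (M4), $\phi$ is at uniformly bounded distance from $f$. To show that $\phi$ is a shear, fix an edge $xy$ in a hyperplane $K$, and set $t=g_x^{-1}g_y$. This element preserves every triple hyperplane adjacent to both $x$ and $y$.

\medskip\noindent
\emph{Case 1: $K$ is a pair hyperplane.} All but two of the triple hyperplanes adjacent to $x$ are adjacent to $y$. Their labels form a connected set whose atoms are the label of $K$ and singletons. So their carriers intersect in the edge $xy$, and $t$ preserves this edge. Since $\phi(y)\neq\phi(x)$, we have $ty=y$. A symmetry of $\Pi(y)$ that preserves $n-1$ arcs of length three is trivial, so $t=1$.

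\medskip\noindent
\emph{Case 2: the label $\{A,B\}$ of $K$ satisfies $|A|\geq3$ and $|B|\geq4$.} By Case~1, $t$ does not change if we move the edge $xy$ along $K$ across pair hyperplanes. Such moves reorder $A$ and $B$ arbitrarily. Hence $\Sigma(t)$ preserves every triple contained in $A$ or in $B$. So it fixes $B$ pointwise, and also $A$ unless $|A|=3$.

Let $C$ be the intersection of the carriers of the triple hyperplanes adjacent to $x$ with labels inside $A$ or inside $B$. Then $ty\in C$. By Lemma~\ref{lem:Atoms}(i), the only possible labels in $C$ are:
\begin{itemize}
\item the label of $K$;
\item the pairs in $A$, if $|A|=3$;
\item the middle pair of the arc $A$, or of the arc $B$, if that arc has length four.
\end{itemize}
A middle pair gives an edge factor of $C$, and traversing it changes the order of its arc, even up to reversal. Since $\Pi(ty)=\Sigma(t)\Pi(y)$, no such edge separates $y$ from $ty$.

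If $|A|\geq4$, it follows that $ty\in\{x,y\}$. As in Case~1, $ty=y$, and so $t=1$.

If $|A|=3$, it follows that $ty$ lies on one of the copies $\ell_x,\ell_y$ of the line of $K$ through $x$ and $y$. By Case~1, $\phi$ agrees with $g_x$ on $\ell_x$, so injectivity excludes $ty\in\ell_x$. Thus $ty=uy$ for some $u\in W_K$. The element $u^{-1}t$ fixes $y$ and fixes $B$ pointwise, so $t=u$. For adjacent vertices $x'\in\ell_x$ and $y'\in\ell_y$, the distance $d(x',ty')=d(\phi(x'),\phi(y'))$ is uniformly bounded. Hence $t$ is not a reflection, but a translation of uniformly bounded length.

\medskip
So $\phi$ is a shear with uniformly bounded twist. Two bounded shears at finite distance induce the same permutation of $\cT$ by Lemma~\ref{lem:Two}(i), so they have the same elements $g_x$. Together with Lemma~\ref{lem:Group}, this proves the theorem.
\end{proof}

\section{Rigidity}\label{sec:Rigidity}

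We now deduce the positive statements of the introduction. For $n\leq4$, the graph $\mathscr C_n$ is hyperbolic \cite[Corollary~7.3]{Gen}, and Theorem~\ref{thm:Median} follows from the Morse lemma. Theorem~\ref{thm:Rigid} is clear for $n\leq3$, and for $n=4$ it is the rigidity of surface groups \cite{Tuk,Gab,CJ}. We keep assuming that $n\geq6$.

\subsection{Medians}

\begin{proof}[Proof of Theorem~\ref{thm:Median} for $n\geq6$]
By Theorem~\ref{thm:Shear}, it suffices to consider a shear $\phi$ with $|\tau_\phi|\leq k$. Let $m=\mu(x,y,z)$, and let $P$ be the chamber of $m$. After composing with an element of $\hJ_n$, we have $g_m=1$. Since $\phi$ permutes the halfspaces of triple hyperplanes, the median of $\phi(x),\phi(y),\phi(z)$ lies in $P$. As $\proj_P$ preserves medians, it is enough to bound the distance between $\proj_P(x)$ and $\proj_P(\phi(x))$ in terms of $k$ and $n$.

Let $H_1,\dots,H_p$ be the triple hyperplanes successively crossed by a geodesic from $m$ to $x$. Then $g_x=t_1\cdots t_p$ with $t_i\in Z_{H_i}$. Set $x_i=t_1\cdots t_ix$ and $H_i'=\phi H_i=t_1\cdots t_{i-1}H_i$. The hyperplane $H_i'$ separates $P$ from $x_{i-1}$, from $x_i$ and from $\phi(x)$. Moreover $x_i$ is the image of $x_{i-1}$ under an element of $Z_{H'_i}$ that translates by at most $2k$ edges. A hyperplane that crosses $P$ and separates $x_{i-1}$ from $x_i$ is transverse to $H_i'$. By (M2), it is one of the at most $2k$ hyperplanes that separate their projections on the line of $H_i'$.

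The hyperplanes $H_i'$ whose carriers meet $P$ are pairwise transverse. So there are at most $n-2$ of them, and they contribute at most $2k(n-2)$ hyperplanes.

Suppose now that $N(H_i')$ misses $P$. Then at most one hyperplane crosses both $P$ and the line of $H'_i$. Otherwise two consecutive ones do, and they are transverse to the first hyperplane $K$ crossed by a shortest path from $N(H_i')$ to $P$. The label of $K$ is then compatible with two distinct pairs in the label of $H_i'$, hence with that label, contrary to (P2). Call this hyperplane $K_i$ if it exists.

Two distinct hyperplanes $K_i,K_j$ are transverse. This is clear if $H_i',H_j'$ are transverse. If not, we may assume that $H_i'$ separates $H_j'$ from $P$. Then $K_j$ is transverse to $H_i'$ and does not cross its line, so it is transverse to $K_i$. Hence there are at most $n-2$ distinct $K_i$. Altogether, at most $(2k+1)(n-2)$ hyperplanes cross $P$ and separate $x$ from $\phi(x)$.
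\end{proof}

\subsection{Groups quasi-isometric to cactus groups}

For a triple $T$ and $g\in PJ_n$, consider the parity of the number of edges labelled by $T$ on a path from $x$ to $gx$. It depends neither on the path nor on $x$, and it defines a morphism $PJ_n\to\Z/2$. Let $\mathcal K$ be the intersection of the kernels of these morphisms. It is a normal subgroup of finite index in $\hJ_n$, and it contains every $z_H^3$.

If $g\in\mathcal K$ stabilises $H\in\cT$, then $\varepsilon_g(H)=1$. Indeed, $g$ preserves the halfspaces of $H$ because no other hyperplane crossing $N(H)$ has the same label. It preserves the direction of the line of $H$ because it preserves the three labels repeated along it.

\begin{proof}[Proof of Theorem~\ref{thm:Rigid} for $n\geq6$]
Let $G$ be a finitely generated group quasi-isometric to $X$. Left multiplications induce quasi-isometries of $X$ with common constants. By Theorem~\ref{thm:Shear}, we get a morphism from $G$ to the group of shears, such that the twists are bounded independently of the element and the orbit map $G\to X$ is a quasi-isometry. Its kernel is finite, and we replace $G$ with its image. We shall conjugate $G$ twice by bounded shears, which preserves these properties.

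For $H\in\cT$, let $c(H)\in\frac12\Z$ be the average of the largest and the smallest value of $\tau_\gamma(H)$, $\gamma\in G$. The group $G$ acts on $\R^\cT$ by permuting the coordinates and applying isometries to them, and $c$ is the coordinatewise midpoint of the orbit of $0$. So $c$ is fixed by $G$, that is, $\tau_\gamma=c-\gamma^*c$. Let $\psi$ be a shear with twist $-2c$. By \eqref{eq:Conj}, the twist of $\psi\gamma\psi^{-1}$ is $3(\psi^{-1})^*\tau_\gamma$. After this first conjugation, all the twists take their values in $3\Z$.

It follows that, for $\gamma\in G$ given by $(g_x)$, the coset $g_x\mathcal K$ does not depend on $x$. This defines a morphism $G\to\hJ_n/\mathcal K$, whose kernel $G_0$ has finite index. If $\gamma\in G_0$ stabilises $H$, then $\varepsilon_\gamma(H)=1$, so $\tau_{\gamma^j}(H)=j\tau_\gamma(H)$. Since twists are bounded, $\tau_\gamma(H)=0$.

Choose a representative of each $G_0$-orbit in $\cT$. For $H\in\cT$, set $c'(H)=\tau_\gamma(H)$, where $\gamma\in G_0$ sends $H$ to its representative. By the previous paragraph and Lemma~\ref{lem:Group}, $c'$ is well defined and is fixed by $G_0$. It is bounded and integer-valued, so it is the twist of a bounded shear. By \eqref{eq:Conj}, this shear conjugates $G_0$ into $\hJ_n$. The conjugate has a coarsely dense orbit in $X$, so it has finite index in $\hJ_n$. Thus $G$ is commensurable with $J_n$.
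\end{proof}

\subsection{Automorphisms}

\begin{prop}\label{prop:Comm}
Every isomorphism $\theta:G\to G'$ between finite-index subgroups of $\hJ_n$ is the conjugation by a unique bounded shear. The abstract commensurator of $J_n$ is isomorphic to the group of shears $\psi$ such that $g^*\tau_\psi=\tau_\psi$ for all $g$ in some finite-index subgroup of $J_n$.
\end{prop}

\begin{proof}
The isomorphism $\theta$ induces a quasi-isometry of $X$, hence a bounded shear $\psi$. By the uniqueness in Theorem~\ref{thm:Shear}, $\psi g\psi^{-1}=\theta(g)$ for all $g\in G$. Any other bounded shear with this property is at finite distance from $\psi$, so equals $\psi$. By \eqref{eq:Conj}, a shear $\psi$ conjugates $g\in\hJ_n$ into $\hJ_n$ if and only if $g^*\tau_\psi=\tau_\psi$. Conversely, a twist invariant under a finite-index subgroup is bounded, and the corresponding shears conjugate that subgroup to another finite-index subgroup.
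\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Aut}]
Let $H\in\cT$ and $x\in N(H)$. Moving three steps along the line of $H$ reverses the triple labelling $H$, and crossing $H$ reverses it again. So we reach a vertex $gx$ with $g\in PJ_n$. The element $g$ stabilises $H$, exchanges its halfspaces, and preserves the direction of its line. Hence $\varepsilon_g(H)=-1$, and the only twist invariant under $PJ_n$ is zero.

By Proposition~\ref{prop:Comm}, if $PJ_n\leq G\leq\hJ_n$, then $\operatorname{Aut}(G)$ is the normaliser of $G$ in $\hJ_n$. This normaliser is $\hJ_n$ for $G=PJ_n$. It is $J_n$ for $G=J_n$, because $S_n$ is its own normaliser in $S_{n+1}$.
\end{proof}

\section{The cactus group $J_5$}\label{sec:Five}

It remains to show that Theorems~\ref{thm:Median} and~\ref{thm:Rigid} have an exception at $n=5$. Both counterexamples come from the arithmeticity of the chambers.

\subsection{Hyperbolic pieces}

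Set $\cO=\Z[i]$, and let $\Lambda\leq\operatorname{Isom}(\mathbb H^3)$ be generated by $\mathrm{PGL}_2(\cO)$ and complex conjugation. This lattice is the tetrahedral Coxeter group $[3,4,4]$ \cite{JW}. It acts transitively on its set of cusps $\mathbb P^1(\mathbb Q(i))$, and the stabiliser $C$ of $\infty$ is the full symmetry group of the square lattice $\cO$.

In $X_5$, no two triple hyperplanes are transverse, so collapsing the chambers gives a tree. The carrier of a triple hyperplane is the product of an edge with two lines. An edge in a chamber exchanges two consecutive sides of a hexagon and leaves the others in place, so we can colour it by the corner between these sides. Two edges at a vertex span a square exactly when their corners are not consecutive. Hence a chamber is the Cayley graph of a right-angled Coxeter group $W$ on six generators, and its stabiliser in $\hJ_5$ is the extension of $W$ by the twelve symmetries of the hexagon.

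The group $W$ is the reflection group of the right-angled triangular bipyramid with three ideal vertices; compare \cite{KNY}. Its extension by the twelve symmetries of the bipyramid is $[3,4,4]$. The products of two lines in the chamber correspond to the cusps. Therefore the index-two subgroup of $\hJ_5$ preserving the bipartition of the tree is an amalgam
$$J^\circ=\Lambda\ast_C\Lambda .$$

Set $\pi=1+i$. Reduction modulo $\pi$ maps $\Lambda$ onto $\mathrm{PGL}_2(\mathbb F_2)=S_3$, and maps $C$ onto a subgroup of order two. Let $\Gamma$ be the kernel and let $\Lambda^+$ be the preimage of $A_3$. Then $\Gamma$ has three orbits of cusps $\xi$, distinguished by the reduction $\bar\xi\in\mathbb P^1(\mathbb F_2)=\{0,1,\infty\}$, and $\Lambda^+$ has one. In both groups the stabiliser of $\infty$ is the symmetry group of $\pi\cO$, which is isomorphic to $C$.

For $\eta\in\mathbb P^1(\mathbb F_2)$, let $M_\eta\subset\cO^2$ be the preimage of the line $\eta$. Let $\Lambda_\eta$ be defined like $\Lambda$, with $M_\eta$ in place of $\cO^2$. These three groups are conjugate to $\Lambda$, contain $\Gamma$, and are permuted by $\Lambda$. If $L_\xi$ is the lattice of translations of $\Lambda$ at a cusp $\xi$, then the lattice of translations of $\Lambda_\eta$ at $\xi$ is
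\begin{equation}\label{eq:Lattice}
\pi^{-1}L_\xi\ \text{ if }\bar\xi=\eta,\qquad \pi L_\xi\ \text{ otherwise.}
\end{equation}
It suffices to check this for $\xi=\infty$. The map fixing $e_1$ and sending $e_2$ to $e_2+be_1$ preserves $\cO e_1+\pi\cO e_2$ exactly when $b\in\pi^{-1}\cO$. It preserves $\pi\cO e_1+\cO(e_2+\epsilon e_1)$, for $\epsilon\in\{0,1\}$, exactly when $b\in\pi\cO$.

\subsection{Two counterexamples}

Let $G$ be the fundamental group of a finite tree of groups, with vertex groups among $\Gamma,\Lambda^+,\Lambda$. Assume that the edge groups are cusp stabilisers on both sides, and that each orbit of cusps is used exactly once. For each vertex $v$ of the Bass--Serre tree, take a copy $\mathbb H_v$ of $\mathbb H^3$ with an invariant family of disjoint horoballs removed. For each edge, join the two corresponding horospheres by a slab $\R^2\times[0,1]$, using an equivariant affine identification. Then $G$ acts geometrically on the resulting contractible $3$-manifold $M_G$.

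For an edge $e$, let $E_e\cong\Z^2$ be the translation subgroup of its stabiliser. The plane $E_e\otimes\R$ has a unique conformal structure invariant under this stabiliser, so both sides induce the same one. A \emph{frame} at a vertex $v$ is one of the groups $\Lambda,\Lambda_0,\Lambda_1,\Lambda_\infty$, acting on $\mathbb H_v$. For each edge $e$ at $v$, the translations of the frame form a square lattice $L_e\subset E_e\otimes\R$.

\begin{lemma}\label{lem:Frames}
Suppose that a frame is chosen at each vertex so that the two endpoints of every edge $e$ give the same lattice $L_e$. Then there is a quasi-isometry $M_G\to M_{J^\circ}$. Up to bounded error, it maps the slab of each edge $e$ to the slab of an edge $e'$ by a similarity taking $L_e$ to $E_{e'}$.
\end{lemma}

\begin{proof}
Working outwards from a root, we construct an isomorphism $v\mapsto v'$ between the two trees, together with isometries $\iota_v:\mathbb H_v\to\mathbb H_{v'}$ that conjugate the frame at $v$ to the stabiliser of $v'$. Such an isometry matches the edges at $v$ with the edges at $v'$. For each edge $e$ at $v$, it induces an affine map between horospheres, whose linear part is a similarity taking $L_e$ to $E_{e'}$.

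Suppose that $\iota_v$ is defined, and let $e=vw$ be an edge leading away from the root, with $e'=v'w'$. As $\Lambda$ has one orbit of cusps, we can choose $\iota_w$ so that it also matches $e$ with $e'$. The stabiliser of $e'$ realises all the symmetries of $E_{e'}$ and acts cocompactly on the horosphere. After composing $\iota_w$ with one of its elements, the two affine maps therefore have the same linear part, and they differ by a translation of length bounded independently of $e$.

There are only four frames, and each of them contains $\Gamma$. So the $\iota_v$ move the removed horoballs to within a common bounded distance of the removed horoballs of the target. After a bounded adjustment, they assemble into a coarsely Lipschitz map $M_G\to M_{J^\circ}$. Their inverses assemble in the same way into a quasi-inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Median} for $n=5$]
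Take $G=J^\circ$, and allow the frames $\Lambda_0,\Lambda_1,\Lambda_\infty$. By \eqref{eq:Lattice}, they give $L_e=\pi^{\pm1}E_e$, and for a given vertex and edge both values can be obtained. So we can choose matching frames outwards from a root. Lemma~\ref{lem:Frames} then gives a quasi-isometry of $X_5$.

Up to bounded error, it maps a product of two lines to another one by a similarity taking $\pi^{\pm1}E_e$ to $E_{e'}$. Since $\pi$ has argument $45^\circ$, this similarity takes the coordinate axes to the diagonals. The median of $(0,0),(t,0),(0,t)$ is $(0,0)$, whereas the median of $(0,0),(s,s),(-s,s)$ is $(0,s)$. So the quasi-isometry does not coarsely preserve medians.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Rigid} for $n=5$]
Let $G$ be the group obtained from $\Gamma$ by amalgamating a copy of $\Lambda^+$ along each of the cusps $0$ and $1$, and a copy of $\Lambda$ along the cusp $\infty$. On the side of $\Gamma$ or $\Lambda^+$ we have $E_e=\pi L_\xi$, and $\pi^2=2i$. So \eqref{eq:Lattice} gives the following possibilities.
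\begin{center}
\begin{tabular}{lll}
vertex group & allowed frames & lattice $L_e$\\ \hline
$\Gamma$ & $\Lambda_0,\Lambda_1$ & $E_e$ if $\bar\xi=\infty$; otherwise $E_e$ or $\frac12E_e$\\
$\Lambda^+$ & $\Lambda_0,\Lambda_1,\Lambda_\infty$ & $E_e$ or $\frac12E_e$\\
$\Lambda$ & $\Lambda$ & $E_e$
\end{tabular}
\end{center}
Wherever two values are listed, each of them can be obtained by a suitable allowed frame. So we can choose matching frames outwards from a root, and $G$ is quasi-isometric to $J_5$ by Lemma~\ref{lem:Frames}.

A finite normal subgroup of $G$ lies in a vertex group and is normal in it, so it is trivial. It remains to show that $G$ is not commensurable with $J^\circ$. Suppose that they have a common finite-index subgroup $G_0$. As $PJ_5$ is torsion-free \cite[Corollary~4.5]{Gen}, we may assume that $G_0$ is torsion-free and preserves the orientations of $M_G$ and $M_{J^\circ}$. The two quotients by $G_0$ are closed Haken manifolds with the same fundamental group, so they are homeomorphic \cite{Wal}. By the uniqueness of the JSJ decomposition and Mostow--Prasad rigidity, their hyperbolic pieces correspond, with equal volumes.

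In each manifold, the graph of pieces is connected and bipartite, so the unordered ratio of the total volumes of the two classes of pieces is an invariant. This ratio can be computed in the tree of groups. For $J^\circ$ it is $1:1$. For $G$ it is
$$[\Lambda:\Gamma]:\big(2[\Lambda:\Lambda^+]+1\big)=6:5,$$
a contradiction.
\end{proof}

\section{Open problems}

\paragraph{The exceptional case.} Theorem~\ref{thm:Shear} and Corollary~\ref{cor:Aut} assume that $n\geq6$. In particular, we have not determined the automorphism groups of $J_5$ and $PJ_5$. The volume ratio used in Section~\ref{sec:Five} also suggests a finer question.

\begin{problem}
Classify up to commensurability the groups quasi-isometric to $J_5$.
\end{problem}

\paragraph{Generalisation.} A cactus group is attached to every finite Coxeter system, and its maximal free abelian rank is computed in \cite{KK}. Our arguments use polygons, which are specific to type $A$.

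\begin{question}
Which generalised cactus groups are quasi-isometrically rigid?
\end{question}

\end{document}
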